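# Quantum Distributed Algorithms for the Exact Weighted Diameter and Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computing the weighted diameter or radius of an $n$-node network takes $\tilde\Theta(n)$ rounds in the classical CONGEST model. Wu and Yao [PODC 2022] gave a quantum approximation algorithm with $\tilde O(n^{9/10}D^{3/10})$ rounds, where $D$ is the hop-diameter, and a lower bound of $\tilde\Omega(n^{2/3})$. No sublinear quantum algorithm was known for the exact problems.

We compute both quantities exactly in $\tilde O(n^{5/6}+n^{3/4}D^{1/4})$ quantum rounds. The algorithm applies the nested distributed searches that Censor-Hillel, Fischer, Le Gall, Leitersdorf and Oshman developed for clique detection. Its main new component is a procedure that finds exact few-hop distances with polylogarithmic congestion.

We also prove that $\tilde\Omega(n^{3/4}D^{1/4})$ rounds are necessary, even for a $(3/2-\varepsilon)$-approximation. This determines the quantum complexity of both problems, up to polylogarithmic factors, for every $D\ge n^{1/3}$.

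## 1 Introduction

**Quantum distributed computing.** In the CONGEST model, the $n$ nodes of a connected graph $G=(V,E)$ work in synchronous rounds, and every edge carries $O(\log n)$ bits per round in each direction. In the Quantum CONGEST model [EKNP14, LM18], edges carry $O(\log n)$ qubits instead. We write $D$ for the diameter of $G$ measured in hops.

**Distributed diameter and radius.** Each edge $\{u,v\}$ gives two arcs. Their weights $w(u,v),w(v,u)\in\{1,\dots,W\}$, with $W=\mathrm{poly}(n)$, are known to both endpoints. The instance is *undirected* if the two weights always agree. A one-way edge is modelled by making the opposite arc very heavy.

Let $d(u,v)$ be the weighted distance. The eccentricity of $s$ is $\max_v d(s,v)$. The *weighted diameter* and the *weighted radius* are the largest and the smallest eccentricity, and every node must output the answer.

Le Gall and Magniez [LM18] computed the unweighted diameter in $\tilde O(\sqrt{nD})$ quantum rounds. With weights, a single eccentricity already costs $\tilde\Omega(\sqrt n)$ rounds, so a plain Grover search over the nodes gains nothing. Wu and Yao [WY22] nevertheless obtained a $(1+o(1))$-approximation in $\tilde O(\min\{n^{9/10}D^{3/10},n\})$ rounds, and they proved a lower bound of $\tilde\Omega(n^{2/3})$. Their work leaves two questions. Is there any quantum speedup for the exact problems? What is the right round complexity?

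**Our results.** We answer the first question positively, with a bound that also improves on the known approximation algorithm.

**Theorem 1.** *The weighted diameter and radius, directed or undirected, can be computed exactly in $\tilde O(n^{5/6}+n^{3/4}D^{1/4})$ rounds of the Quantum CONGEST model, with probability at least $1-1/\mathrm{poly}(n)$.*

We then show that the second term is necessary.

**Theorem 2.** *Fix $\varepsilon\in(0,1/2]$ and let $\log n\le D\le n/\log^3 n$. Every Quantum CONGEST algorithm that $(3/2-\varepsilon)$-approximates the weighted diameter or radius with probability $2/3$ needs $\Omega(n^{3/4}D^{1/4}/\sqrt{\log n})$ rounds on some undirected network with $\Theta(n)$ nodes and hop-diameter $\Theta(D)$.*

For larger $D$, the trivial bound $\Omega(D)$ is already $\tilde\Omega(n)$. This gives the following.

**Corollary 3.** *For every $D\ge n^{1/3}$, the quantum round complexity of the weighted diameter and radius, exact or $(3/2-\varepsilon)$-approximate, is $\tilde\Theta(n^{3/4}D^{1/4})$.*

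For $D<n^{1/3}$ we improve both bounds but do not close the gap. At logarithmic hop-diameter, the exponent now lies between $3/4$ and $5/6$.

| | Classical | Quantum, prior work | Quantum, this paper |
|---|---|---|---|
| Exact, upper bound | $\tilde O(n)$ [BN19] | $\tilde O(n)$ | $\tilde O(n^{5/6}+n^{3/4}D^{1/4})$ |
| Ratio $1+o(1)$, upper bound | $\tilde O(n)$ | $\tilde O(\min\{n^{9/10}D^{3/10},n\})$ [WY22] | $\tilde O(n^{5/6}+n^{3/4}D^{1/4})$ |
| Ratio $3/2-\varepsilon$, lower bound | $\tilde\Omega(n)$ [ACK16] | $\tilde\Omega(n^{2/3})$ [WY22] | $\tilde\Omega(n^{3/4}D^{1/4})$ |

*Table 1. Round complexity of the weighted diameter and radius.*

**Overview of our main technique.** The clique-detection algorithms of Censor-Hillel et al. [CFLLO22] first precompute classically what all queries need. They then nest quantum searches over batches, so that the setup of one level serves many queries of the next. We divide the computation of an eccentricity in the same way, according to how widely each part can be shared.

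1. Distances from $\tilde O(n/h)$ random *hubs* do not depend on the source. We compute them once.
2. Distances along paths of at most $h$ hops take $\tilde O(h)$ rounds, but $h$ sources can share these rounds. This is the setup of the outer search.
3. Joining the two parts costs $\tilde O(n/h)$ broadcast messages for each source. This is left to the inner search.

Wu and Yao also use two levels. Their outer query builds a new hub set, which also serves as the batch of sources. Separating these two roles improves the exponent.

The difficulty for exact distances lies in the second part. Bellman–Ford may send $h$ messages per edge for each source, which cancels the speedup. Scaling sends few messages, but it must keep a node potential consistent along paths with arbitrarily many hops. We enforce consistency only out to a random radius, and discard the arcs where it fails. A fixed path of $h$ hops survives with constant probability, which is enough.

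**Review of prior works on classical algorithms.** Near-linear lower bounds for the diameter were proved in [FHW12, ACK16]. Bernstein and Nanongkai [BN19] matched them with an exact all-pairs algorithm, based on a random filtered broadcast. Random hubs go back to Ullman and Yannakakis [UY91], and Nanongkai [Nan14] computed *approximate* few-hop distances with low congestion. Rozhoň et al. [RHMGZ23] reduced exact distances to approximate ones by smoothing, building on the scaling of Klein and Subramanian [KS97].

Section 4 combines the smoothing of [RHMGZ23], a depth-limited form of the filtering of [BN19], and the random radii familiar from graph decompositions [LS93].

**Further related works on quantum distributed computing.** Batching queries to hide latency appears in [LM18, vAdV22]. Computing all eccentricities admits no polynomial quantum speedup [WWY22]. For planar networks, the report [Sen26] claims an exact algorithm with $\tilde O(D^2+\sqrt n\,D)$ rounds.

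Magniez and Nayak [MN20] proved a lower bound for the unweighted diameter by an information-theoretic argument. Our lower bound adapts the *information potential* of Yao and Zhou [YZ26], which they introduced for two-party set disjointness.

**Organization of the paper.** Section 2 recalls nested searches. Section 3 derives Theorem 1 from a short-range procedure, which is constructed in Section 4. Section 5 proves Theorem 2.

## 2 Nested Searches and Scheduling

"With high probability" (w.h.p.) means with probability $1-n^{-c}$ for an arbitrarily large constant $c$. The letter $C$ denotes a sufficiently large constant. We omit roundings that affect only constant factors.

In $\tilde O(D)$ rounds, the nodes elect a leader, build a BFS tree, renumber themselves $1,\dots,n$, and learn $n$, $W$ and a 2-approximation of $D$. Over the tree, they can broadcast $k$ numbers, or compute $k$ maxima, in $O(k+D)$ rounds.

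We use the two-level case of the nested search framework.

**Lemma 4** ([CFLLO22, Section 2], building on [LM18])**.** *Let $F:X_1\times X_2\to\{0,1\}$. Suppose we have two deterministic distributed procedures:*

- *a setup, which takes $x_1$ at the leader and leaves data at the nodes in $T_1\ge D$ rounds;*
- *a check, which uses these data, takes $(x_1,x_2)$ at the leader, and returns $F(x_1,x_2)$ to the leader in $T_2\ge D$ rounds.*

*Then the leader can decide w.h.p. whether $F$ takes the value 1 in $\tilde O\big(\sqrt{|X_1|}\,(T_1+\sqrt{|X_2|}\,T_2)\big)$ quantum rounds.*

All our random choices are made before the search, so the setup and the check will be deterministic.

Call a procedure *$h$-light* if it runs for $\tilde O(h)$ synchronous steps and sends $\tilde O(1)$ bits over each edge in total. Such procedures can be combined by the standard method of random delays [LMR94].

**Lemma 5.** *Fix polynomially many lists, each of $k\le n$ deterministic $h$-light procedures, where $h\le n$. After $k$ random numbers are broadcast, w.h.p. any one list can be executed in $\tilde O(h+k)$ rounds.*

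*Proof.* Delay the $i$-th procedure of a list by an independent uniform number of steps in $\{1,\dots,k\}$. The load of a given edge in a given step is a sum of independent terms of size $\tilde O(1)$, and its expectation is $\tilde O(1)$. By Chernoff and union bounds, w.h.p. all loads are $\tilde O(1)$. Each step then takes $\tilde O(1)$ rounds. ∎

We also use the algorithm of Forster and Nanongkai [FN18]. For directed, polynomially bounded integer weights and one source $s$, it gives every node $v$ the value $d(s,v)$ w.h.p. in $\tilde O(\sqrt{nD})$ classical rounds.

## 3 Diameter and Radius from Short-Range Distances in the Quantum CONGEST Model

### 3.1 Warmup: Approximation in $\tilde O(n^{5/6})$ Rounds

We first illustrate the search for polylogarithmic $D$ and ratio $1+\varepsilon$. Nothing later depends on this sketch.

By [Nan14], approximate $h$-hop distances from $h$ sources take $\tilde O(h)$ rounds. Put $h=n^{2/3}$, and precompute distances from $\tilde O(n^{1/3})$ random hubs. An outer query computes the $h$-hop distances from a batch of $h$ sources. An inner query picks one source of the batch, and the hubs broadcast their $h$-hop distances from it. Every node can then estimate its distance from that source. The cost is
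$$\tilde O\big(\sqrt{n/h}\,(h+\sqrt h\cdot n^{1/3})\big)=\tilde O(n^{5/6}).$$

### 3.2 Extending Short-Range Distances to Exact Eccentricities

The exact algorithm rests on the following classical theorem, proved in Section 4.

**Theorem 6.** *Let $2\le h\le n$. In $\tilde O(D)$ rounds, the nodes can make random choices, including a set of* landmarks, *such that w.h.p. there are $\tilde O(n/h)$ landmarks and the following holds.*

*Suppose every node $v$ knows $d(x,v)$ for every landmark $x$. Then for every source $s$, a deterministic $h$-light procedure $\mathsf{Short}_h(s)$ gives each node $v$ a value $\hat d(s,v)\ge d(s,v)$. Equality holds whenever some shortest path from $s$ to $v$ has at most $h$ arcs.*

*Proof of Theorem 1.* Set
$$\bar D=\max\{D,n^{1/3}\},\qquad h=\sqrt{n\bar D},\qquad r=n/h,\qquad g=\bar D/r,\qquad h_0=\sqrt{nh}.$$
Then $1\le g\le\bar D\le h\le h_0\le n$. Also $r\bar D=h$ and $r^2\le h$. Our target is $\tilde O(h_0)=\tilde O(n^{3/4}\bar D^{1/4})$ rounds.

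**Preprocessing.** We apply Theorem 6 twice. The application with range $h_0$ has few landmarks, and we use it to compute the landmark distances for range $h$.

1. Make the choices of Theorem 6 for range $h_0$. Run the algorithm of [FN18] from each of these landmarks in turn. Since $\sqrt{nD}\le h$, this takes $\tilde O(nh/h_0)=\tilde O(h_0)$ rounds.

2. Make the choices of Theorem 6 for range $h$. Let the set $S$ of *hubs* consist of these landmarks and of an independent sample of the nodes at rate $C\ln n/h$. W.h.p. $|S|=\tilde O(r)$. Fix one shortest path for each pair of nodes. W.h.p. any $h$ consecutive nodes on any of these paths include a hub, so the hubs cut each path into pieces of at most $h$ arcs.

3. Run $\mathsf{Short}_{h_0}(x)$ for all $x\in S$ using Lemma 5, and broadcast the values found between pairs of hubs. This takes $\tilde O(h_0+r^2+D)=\tilde O(h_0)$ rounds. Each node $v$ now obtains $d(x,v)$ for every hub $x$, by minimizing the sum of the computed values over all sequences that start at $x$, continue through hubs and end at $v$. No such sum is below $d(x,v)$, and the pieces from step 2 attain it.

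4. Broadcast $h$ random delays for Lemma 5.

**The search.** Divide $V$ by identifiers into $n/h$ *batches* of $h$ nodes. Divide each batch into $h/g$ *groups* of $g$ nodes. For a threshold $\tau$, let $F(i,j)=1$ if group $j$ of batch $i$ contains a node of eccentricity at least $\tau$. For the radius, use "at most $\tau$". We apply Lemma 4 with the following procedures.

- *Setup.* Broadcast $i$, and run $\mathsf{Short}_h(s)$ for all $s$ in batch $i$.
- *Check.* Broadcast $j$. Every hub $x$ broadcasts $\hat d(s,x)$ for every $s$ in the group. For each such $s$, every node $v$ computes
$$\min\Big\{\hat d(s,v),\ \min_{x\in S}\big(\hat d(s,x)+d(x,v)\big)\Big\}.\tag{1}$$
The leader collects the maximum of (1) over $v$ for each $s$, and evaluates $F(i,j)$.

**Correctness.** Every term in (1) is at least $d(s,v)$. If the fixed shortest path from $s$ to $v$ has at most $h$ arcs, the first term is exact. Otherwise, the path meets a hub $x$ within $h$ arcs, and the term for $x$ is exact. So the leader learns the true eccentricities of the group. A binary search over $\tau\le nW$ finds the answer, which the leader broadcasts.

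**Complexity.** Lemma 5 gives $T_1=\tilde O(h)$, and the check takes $T_2=\tilde O(gr+D)=\tilde O(\bar D)$ rounds. Each of the $O(\log n)$ searches therefore costs
$$\tilde O\Big(\sqrt{n/h}\,\big(h+\sqrt{h/g}\,\bar D\big)\Big)=\tilde O\big(\sqrt{nh}+\sqrt{nr\bar D}\big)=\tilde O(h_0).\qquad∎$$

## 4 Exact Short-Range Distances with Polylogarithmic Congestion

This section proves Theorem 6. The procedure keeps a set of *live* arcs, initially all of them, and occasionally kills an arc. A path is live if all its arcs are. Killed arcs remain available for communication.

Let $\ell$ be the least power of two that is at least $Ch\ln n$. Let $H=\lceil C'h\log^4 n\rceil\ge\ell$, where the constant $C'$ is large compared with $C$.

### 4.1 Bounding the Error Along Long Paths

Suppose a function violates the triangle inequality by at most $\eta$ on each arc. Along a long path, these errors add up. The next lemma limits their sum to $\ell\eta$, at the price of killing a few arcs.

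**Lemma 7.** *Let $\eta\ge0$, and let the live arcs have lengths $\lambda\ge0$, known to their endpoints. Let $\beta$ and $o_x$, for $x\in V$, be real functions on $V$ with $o_x(x)=\beta(x)$. Assume that every live arc $(u,v)$ satisfies*
$$\beta(v)\le\beta(u)+\lambda(u,v)+\eta,\qquad o_x(v)\le o_x(u)+\lambda(u,v).$$
*Assume that each node $v$ knows $\beta(v)$, and that each node $x$ sampled below can form an $\tilde O(1)$-bit token from which any node $v$ can compute $o_x(v)$. All these numbers have $\tilde O(1)$ bits.*

*There is a randomized procedure $\mathsf{Repair}$ that kills any given arc with probability $O(\log^2 n/H)$. W.h.p. it samples $\tilde O(n/h)$ nodes, is $h$-light, and outputs a function $f'$ such that $\min_x o_x\le f'\le\beta$ and*
$$f'(v)\le f'(u)+\lambda(P)+\ell\eta\tag{2}$$
*for every path $P$ from $u$ to $v$ that remains live.*

*Proof.* Let $m=\lfloor\log_2(n/h)\rfloor+1$, $p_j=2^j/n$ and $H_j=(m+2-j)H$. Thus $1/h<p_m\le2/h$ and $H_{m+1}=H$. For $j=1,\dots,m$, independently draw

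- a set $S_j$ that contains each node with probability $p_j$, and
- a radius $R_j$, uniform in $\{H_{j+1}+1,\dots,H_j\}$ and known to all nodes.

Each node $v$ keeps a threshold $\theta(v)$, initially $\infty$. There are $m$ phases. Using the thresholds at the start of phase $j$, define
$$U_x^j=\{v:o_x(v)<\theta(v)\}.$$
Let $\mathrm{dep}_j(x,v)$ be the hop distance from $x$ to $v$ in $G[U_x^j]$, taken to be infinite if either node is outside $U_x^j$. The index $m+1$ refers to the final thresholds.

In phase $j$, every $x\in S_j$ spreads its token by BFS inside $U_x^j$ to depth $R_j$. That is, node $v$ *accepts* the token if $\mathrm{dep}_j(x,v)\le R_j$, and forwards it once to its neighbors if the inequality is strict. At the end of the phase, $v$ lowers $\theta(v)$ to the least $o_x(v)$ among the tokens it accepted, if there are any.

Finally, kill every live arc $(u,v)$ with $\theta(v)>\theta(u)+\lambda(u,v)$, and output $f'=\min\{\beta,\theta\}$. Since $\beta(v)=o_v(v)$, we have $\min_x o_x\le f'\le\beta$.

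**Complexity.** Let $A_j(v)=\{x\in V:\mathrm{dep}_j(x,v)\le H_j\}$. This set includes unsampled nodes. We claim that w.h.p.
$$|A_j(v)|\le C\ln n/p_{j-1}\qquad\text{for all }v\text{ and }1\le j\le m+1.\tag{3}$$
For $j=1$ this is trivial, as $p_0=1/n$.

To bound $A_{j+1}(v)$, let $B=\{x:\mathrm{dep}_j(x,v)\le H_{j+1}\}$, ordered by increasing $o_x(v)$. This ordered set is independent of $S_j$. Thresholds only decrease, so $A_{j+1}(v)\subseteq B$. Node $v$ accepts the token of every member of $B\cap S_j$, so every member of $A_{j+1}(v)$ precedes all sampled members of $B$. The probability that $B$ begins with $C\ln n/p_j$ unsampled members is at most $n^{-C}$. This proves (3).

The set $A_j(v)$ is also independent of $S_j$. By (3) and a Chernoff bound, w.h.p. $|A_j(v)\cap S_j|=O(\log n)$. Each node therefore forwards $O(\log n)$ tokens per phase. A phase lasts $O(mH)$ steps, so the procedure is $h$-light.

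**Killed arcs.** Consider a live arc $(u,v)$. It survives if $\theta(u)=\infty$. Otherwise, let $x$ be the token that gives the final value of $\theta(u)$. If $u$ forwarded it, then $v$ either accepted it or already had a threshold of at most $o_x(v)$. In both cases
$$\theta(v)\le o_x(v)\le\theta(u)+\lambda(u,v),$$
and the arc survives.

So the arc is killed only if $R_j=\mathrm{dep}_j(x,u)$ for some $j$ and some $x\in A_j(u)\cap S_j$. For each $j$, these $O(\log n)$ depths are independent of $R_j$. The total probability is $O(\log^2n/H)$.

**Correctness.** Let $P=(z_0,\dots,z_k)$ be a surviving path from $u$ to $v$. Since $\lambda\ge0$, we may assume that it is simple. If $f'(u)=\theta(u)$, then (2) follows from the rule for killing arcs. If $f'(u)=\beta(u)$ and $k\le\ell$, then (2) follows from the assumption on $\beta$.

Suppose that $f'(u)=\beta(u)$ and $k>\ell$. By (3), $|A_{m+1}(z_\ell)|\le\ell$. Hence some $x=z_a$ with $0\le a\le\ell$ is not in $A_{m+1}(z_\ell)$. As $\ell\le H_{m+1}$, some $z_b$ with $a\le b\le\ell$ must lie outside $U_x^{m+1}$. Therefore
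$$\theta(z_b)\le o_x(z_b)\le\beta(z_a)+\lambda(z_a,\dots,z_b)\le\beta(u)+\lambda(z_0,\dots,z_b)+\ell\eta .$$
The rest of $P$ survived, so $f'(v)\le\theta(v)\le\theta(z_b)+\lambda(z_b,\dots,z_k)$. This gives (2). ∎

### 4.2 Exact Distances by Scaling

**High-level overview.** We follow the scaling and smoothing scheme of [KS97, RHMGZ23], with one change. Upper bounds on the estimates are maintained only along live paths, while lower bounds refer to the true distances in $G$.

**The formal algorithm.** Fix the source $s$. We maintain a potential $\phi:V\to\mathbb R$ and numbers $\Delta>0$ and $\sigma\ge0$. Put
$$c(u,v)=w(u,v)+\sigma+\phi(u)-\phi(v),\qquad e(v)=d(s,v)-\phi(v)-\Delta .$$
The function $e$ is used only in the analysis. The invariant is
$$\phi(s)\le0,\qquad c\ge0\text{ on live arcs},\qquad e\le0\text{ on all nodes}.\tag{4}$$
It holds initially with $\phi=0$, $\sigma=0$ and $\Delta=\Delta_0$, the least power of two that is at least $nW$. Let $J=O(\log n)$ be a power of two with $n\Delta_02^{-J}\le1/4$.

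Call $f:V\to\mathbb R$ *$(\alpha,\delta)$-good* if

1. $f(s)\le-\phi(s)$;
2. $f(v)\ge\Delta+\alpha e(v)$ for every node $v$;
3. $f(v)\le f(u)+\alpha c(P)+\delta$ for every live path $P$ from $u$ to $v$.

**Lemma 8.** *Assume (4), and let $f$ be $(\alpha,\delta)$-good with $1\le\alpha<2$ and $\delta>0$. Assume that each node $v$ knows $d(x,v)$ for the nodes $x$ sampled by $\mathsf{Repair}$. Then an $h$-light procedure followed by one call to $\mathsf{Repair}$ yields, w.h.p., an $(\alpha+1/J,\delta/2)$-good function.*

*Proof.* Let $\alpha'=\alpha+1/J$, $\lambda=\alpha'c$ and $\eta=\delta/(2\ell)$. Define
$$\beta(v)=\min_{u,P}\big(f(u)+\lambda(P)+\eta|P|\big),\qquad o_x(v)=\beta(x)+\alpha'\big(d(x,v)+\phi(x)-\phi(v)\big).$$
The minimum is over all nodes $u$ and all live paths $P$ from $u$ to $v$, including the empty path. Here $|P|$ is the number of arcs.

These functions satisfy the hypotheses of Lemma 7, with token $(x,\beta(x),\phi(x))$. Let $f'$ be the output of $\mathsf{Repair}$.

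**Correctness.** Property 1 holds because $f'\le\beta\le f$. Property 3 is inequality (2).

For property 2, let $y(v)=\Delta+\alpha'e(v)$. Since $e\le0$, we have $y\le f$. By the triangle inequality, for every path $P$ from $u$ to $v$,
$$y(v)-y(u)\le\alpha'\big(d(u,v)+\phi(u)-\phi(v)\big)\le\alpha'c(P).$$
It follows that $\beta\ge y$, and then that $o_x\ge y$ for every $x$. Hence $f'\ge y$.

**Computing $\beta$.** Let $u$ and $P$ attain $\beta(v)$. Then
$$f(u)+\alpha'c(P)\le f(v)\le f(u)+\alpha c(P)+\delta,$$
so $c(P)\le J\delta$. For each node $z$ on $P$, the prefix of $P$ ending at $z$ attains $\beta(z)$. With $\Lambda=3J\delta$, property 3 gives
$$f(u)\le\beta(z)\le f(z)\le f(u)+\Lambda .$$
So $P$ lies inside the set $V_i=\{z:i\Lambda\le f(z)<(i+2)\Lambda\}$ for $i=\lfloor f(u)/\Lambda\rfloor$.

In all sets $V_i$ in parallel, run Dijkstra's algorithm on the live arcs inside $V_i$, with initial values $f$ and lengths $\lambda+\eta$. In step $t=0,1,\dots$, a node announces its tentative value if that value lies in $[i\Lambda+t\eta,\ i\Lambda+(t+1)\eta)$. All lengths are at least $\eta$, so an announced value is final.

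The runs end after $2\Lambda/\eta=12J\ell$ steps. Each node belongs to two sets and announces once in each. The smaller of its two results is $\beta(v)$. ∎

*Proof of Theorem 6.* One *stage* halves $\Delta$, as follows. Start with $f(s)=-\phi(s)$ and $f(v)=\Delta$ for $v\ne s$. By (4), all these values lie in $[0,\Delta]$, and $f$ is $(1,\Delta)$-good. Apply Lemma 8 $J$ times to obtain a $(2,\Delta2^{-J})$-good function $f$. Then update
$$\phi\leftarrow\phi+f/2,\qquad\sigma\leftarrow\sigma+\Delta2^{-J-1},\qquad\Delta\leftarrow\Delta/2 .$$
Properties 1, 3 and 2 give, in this order, the three parts of (4) for the new values.

After $O(\log n)$ stages, $\Delta\le1/4$ and $n\sigma\le n\Delta_02^{-J}\le1/4$. Thus $\phi(v)\ge d(s,v)-1/4$ for every $v$. If some shortest path from $s$ to $v$ is still live, summing $c\ge0$ along it gives $\phi(v)\le d(s,v)+1/4$. So the integer nearest to $\phi(v)$ is at least $d(s,v)$, and it equals $d(s,v)$ when such a path survives.

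There are $O(\log^2n)$ calls to $\mathsf{Repair}$. A fixed arc is therefore killed with probability $O(\log^4n/H)\le1/(2h)$, and a fixed path of at most $h$ arcs survives with probability at least $1/2$. Let $\mathsf{Short}_h(s)$ output the minimum over $O(\log n)$ independent repetitions. W.h.p. it is correct for all $v$.

The samples and radii of all $O(\log^3n)$ calls are drawn in advance, independently for each call, and the radii are broadcast. The landmarks are all the sampled nodes, so w.h.p. there are $\tilde O(n/h)$ of them. The input of a call depends only on the choices for earlier calls, as Lemma 7 requires. By a union bound, the same choices serve all $n$ sources.

Finally, all values are polynomially bounded dyadic rationals. Each stage adds $O(\log n)$ bits of precision, so they have $O(\log^2n)$ bits. The whole procedure is therefore $h$-light. ∎

## 5 An $\tilde\Omega(n^{3/4}D^{1/4})$-Round Lower Bound in the Quantum CONGEST Model

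We prove Theorem 2 by a reduction from deciding whether two strings $x,y\in\{0,1\}^N$ *intersect*, that is, whether they have a 1 in a common position.

### 5.1 Reducing Set Disjointness to Diameter and Radius

The network is a variant of the long-path networks of [DHK+12, WY22], with gadgets in the style of [FHW12, ACK16].

Let $q$ be the largest power of two with $q\le D$. Let $p$ be the largest power of two with $p^2q\le n$. Put $h=pq$ and $M=n^2$. Then $p=\Theta(\sqrt{n/D})=\omega(\log n)$. The nodes lie in columns $0,\dots,h$.

- There are $p$ *lanes* and one *spine*. Each is a path with one node in every column and edges of weight 1.
- For $1\le j\le\log_2p$ and every multiple $i$ of $2^j$ with $0\le i<h$, an edge of weight 1 joins the spine nodes in columns $i$ and $i+2^j$.
- Each spine node is joined to the lane nodes of its column with weight $M$.
- Column 0 contains $\Theta(n)$ *sources*, pairwise joined with weight $2M$. Each source is joined to the end of every lane in that column. The weight is $M$ if the source is *attached* to the lane, and $2M$ otherwise.
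- Column $h$ contains $\Theta(n)$ *targets*, joined in the same way.

The network has $\Theta(n)$ nodes. Its hop-diameter lies between $q$ and $q+O(\log n)$, so it is $\Theta(D)$.

Every source and target has a label in $\{0,\dots,n-1\}$. Reserve two lanes, named 0 and 1, for each bit position of the labels. Attach a source to the lanes named by its bits, and a target to the lanes named by the complements of its bits. They then share a reserved lane exactly when their labels differ. Let $r=p/4$, and name $2r$ other lanes $A_1,\dots,A_r,B_1,\dots,B_r$.

Contract each lane, and the spine, to a single node. This changes distances by $O(n)$. After the contraction, a source and a target that are attached to no common lane are at distance at least $3M$. Every other pair is at distance at most $2M$.

**Diameter.** Index $x$ and $y$ by triples $(i,a,b)$ with $0\le i<\lfloor n/r\rfloor$ and $1\le a,b\le r$. Create sources $s_{i,a}$ and targets $t_{i,b}$ with label $i$.

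- Attach $s_{i,a}$ to $A_a$, and to each $B_b$ with $x_{i,a,b}=0$.
- Attach $t_{i,b}$ to $B_b$, and to each $A_a$ with $y_{i,a,b}=0$.

These two nodes share no lane exactly when $x_{i,a,b}=y_{i,a,b}=1$. So the diameter is at least $3M$ if the strings intersect, and at most $2M+O(n)$ otherwise.

**Radius.** Index $x$ and $y$ by pairs $(i,a)$ with $0\le i<n$ and $1\le a\le r$. Create $s_i$ and $t_i$ with label $i$. Attach $s_i$ to $A_a$ if $x_{i,a}=1$, and $t_i$ to $A_a$ if $y_{i,a}=1$. Add one node to column 0, joined only to the sources, with weight $2M$.

Because of this node, every non-source has eccentricity at least $3M$. The eccentricity of $s_i$ is at most $2M+O(n)$ if it shares a lane with $t_i$, and at least $3M$ otherwise. So the radius is at most $2M+O(n)$ if the strings intersect, and at least $3M$ otherwise.

In both reductions $N=\Theta(np)$, and a $(3/2-\varepsilon)$-approximation decides intersection. The topology is fixed. The string $x$ affects only weights inside column 0, and $y$ affects only weights inside column $h$. Since $\sqrt{Nq}=\Theta(n^{3/4}D^{1/4})$, Theorem 2 follows from the next lemma.

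**Lemma 9.** *In this network, let column 0 know $x$ and column $h$ know $y$. If messages have $b$ qubits, a node of column $h$ needs $\Omega(\sqrt{Nq/b})$ rounds to decide with probability $2/3$ whether $x$ and $y$ intersect.*

### 5.2 A Potential on Cuts

From Yao and Zhou [YZ26] we take the idea of writing relative entropy as an integral of quadratic maximization problems, and of keeping only the range $t\in[1,2]$. Their theorems concern two parties, so we prove the form we need.

Consider a finite-dimensional system made of registers. A *cut* is a set $L$ of registers, and $\bar L$ is its complement. For unit vectors $u$ and $v$, let $\mathcal E(L)$ be the relative entropy, in nats, of the reduced state $v_{\bar L}$ with respect to $u_{\bar L}$.

**Lemma 10.** *To every triple of unit vectors $u,v,z$ and every cut $L$, one can assign a real number $\Phi(L)$ with the following properties.*

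*(a) Applying the same unitary $U_L\otimes U_{\bar L}$ to all three vectors does not change $\Phi(L)$.*

*(b) If $L_1\subseteq L_1'\subseteq L_2\subseteq L_2'\subseteq\cdots$ and $\mathcal E$ is finite on these cuts, then*
$$\sum_k|\Phi(L_k')-\Phi(L_k)|\le\Big(2\sum_k\big(\mathcal E(L_k)-\mathcal E(L_k')\big)\Big)^{1/2}.$$

*(c) If a projector $\Pi$ on $\bar L$ satisfies $\|\Pi u\|\le\gamma$ and $\|(I-\Pi)z\|\le\gamma$, then $|\Phi(L)|\le\gamma$.*

*(d) Let $\omega=(|00\rangle+|01\rangle+|10\rangle)/\sqrt3$, with the first qubit in $L$ and the second in $\bar L$. If $u=\omega\otimes\psi$, $v=|10\rangle\otimes\psi$ and $z=|11\rangle\otimes\psi$, then $\Phi(L)\ge1/10$.*

*Proof.* For $t>0$, give the operators on the whole system the seminorm
$$\|K\|_t^2=\|Ku\|^2+t\|K^\dagger v\|^2 .$$
Modulo operators of seminorm zero, they form a real Hilbert space. The functionals $K\mapsto\mathrm{Re}\langle v|K|u\rangle$ and $K\mapsto\mathrm{Re}\langle z|K|u\rangle$ have norm at most 1. Let $\xi$ and $\zeta$ be the vectors that represent them. Let $P_L$ be the orthogonal projection onto the operators that act only on $L$. Define
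$$G_t(L)=\|P_L\xi\|_t^2,\qquad\Phi_t(L)=\langle\zeta,P_L\xi\rangle_t,\qquad\Phi(L)=\int_1^2\Phi_t(L)\,dt .$$
Equivalently, $G_t(L)$ is the maximum of $2\,\mathrm{Re}\langle v|K|u\rangle-\|K\|_t^2$ over operators $K$ on $L$, and $\Phi_t(L)=\mathrm{Re}\langle z|K|u\rangle$ for any maximizer $K$. Conjugation by $U_L\otimes U_{\bar L}$ preserves the set of operators on $L$, which proves (a).

**The maximizer.** Take Schmidt decompositions with positive coefficients,
$$u=\sum_i\sqrt{\mu_i}\,|a_i\rangle_L|e_i\rangle_{\bar L},\qquad v=\sum_j\sqrt{\nu_j}\,|b_j\rangle_L|f_j\rangle_{\bar L}.$$
After completing $\{a_i\}$ and $\{b_j\}$ to bases, the objective separates over the entries $K_{ji}=\langle b_j|K|a_i\rangle$. Entries that involve an added basis vector can be set to zero. Optimizing the others gives
$$K_{ji}=\frac{\sqrt{\mu_i\nu_j}}{\mu_i+t\nu_j}\langle e_i|f_j\rangle,\qquad G_t(L)=\sum_{i,j}\frac{\mu_i\nu_j}{\mu_i+t\nu_j}|\langle e_i|f_j\rangle|^2.\tag{5}$$

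**Property (b).** If $\mathcal E(L)$ is finite, then $\sum_i|\langle e_i|f_j\rangle|^2=1$ for every $j$, and
$$\mathcal E(L)=\sum_{i,j}|\langle e_i|f_j\rangle|^2\,\nu_j\ln(\nu_j/\mu_i).$$
The identity $\int_0^\infty\big(\frac{\nu}{1+t}-\frac{\mu\nu}{\mu+t\nu}\big)\frac{dt}t=\nu\ln\frac\nu\mu$ and (5) give
$$\mathcal E(L)=\int_0^\infty\Big(\frac1{1+t}-G_t(L)\Big)\frac{dt}t .$$
For $L\subseteq L'$ we have $G_t(L)\le G_t(L')$ for all $t$. Hence
$$\int_1^2\big(G_t(L')-G_t(L)\big)\,dt\le2\big(\mathcal E(L)-\mathcal E(L')\big).\tag{6}$$
The projections $Q_k=P_{L_k'}-P_{L_k}$ are mutually orthogonal. By Cauchy–Schwarz and $\|\zeta\|_t\le1$,
$$\sum_k|\Phi_t(L_k')-\Phi_t(L_k)|\le\sum_k\|Q_k\zeta\|_t\,\|Q_k\xi\|_t\le\Big(\sum_k\big(G_t(L_k')-G_t(L_k)\big)\Big)^{1/2}.$$
Integrating over $[1,2]$, and using concavity of the square root and (6), proves (b).

**Property (c).** By (5), $K_{ji}$ is the inner product of the vector-valued functions $\sqrt{\mu_i}\exp(-\tau\mu_i)\,|e_i\rangle$ and $\sqrt{\nu_j}\exp(-\tau t\nu_j)\,|f_j\rangle$ of $\tau\in(0,\infty)$. These form two orthogonal families, with norms $1/\sqrt2$ and $1/\sqrt{2t}$. So $K$ has operator norm at most $1/2$ when $t\ge1$. As $K$ commutes with $\Pi$,
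$$|\langle z|K|u\rangle|\le|\langle z|K\Pi|u\rangle|+|\langle z|(I-\Pi)K|u\rangle|\le\gamma .$$

**Property (d).** Use product Schmidt decompositions. In (5), the entry $K_{ji}$ vanishes unless the two Schmidt indices of $\psi$ agree, and then the coefficient of $\psi$ cancels. So $\psi$ does not affect $\Phi_t$. The second qubit of $\omega$ has reduced state $\rho=\frac13\begin{pmatrix}2&1\\1&1\end{pmatrix}$, and (5) gives
$$\Phi_t(L)=\langle1|\rho(\rho+tI)^{-1}|0\rangle=\frac{3t}{9t^2+9t+1}.$$
On $[1,2]$ this is at least $6/55>1/10$. ∎

### 5.3 Bounding the Progress in One Round

*Proof of Lemma 9.* Repeat the algorithm a constant number of times so that its error is at most $1/400$, and defer all measurements. Store the inputs in registers $X$ and $Y$. These are used only as controls, by column 0 and column $h$ respectively. All cuts below contain $X$ and do not contain $Y$.

**The three vectors.** Start each pair $X_iY_i$ in the state $\omega$. Let $\mathsf X$ denote the outcome of measuring $X$. Choose $i$ uniformly from $\{1,\dots,N\}$, and choose $a$ with the distribution of $\mathsf X_{<i}$.

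Let $u$ be the initial state conditioned on $X_{<i}=a$. Obtain $v$ and $z$ from $u$ by replacing the $i$-th pair with $|10\rangle$ and $|11\rangle$ respectively. Run the algorithm on all three vectors. At any time, let $\bar\Phi(L)$ be the expectation of $\Phi(L)$ over $i$ and $a$.

Conditioning on $X$ commutes with the algorithm. So at all times, $v$ is $u$ conditioned on $X_i=1$, an event of probability $1/3$. In particular, $\mathcal E(L)$ is finite.

**Moving qubits across a cut.** The mutual information $I(\mathsf X_i:\bar L\mid\mathsf X_{<i}=a)$ equals $\frac13\mathcal E(L)$ plus $\frac23$ times the corresponding relative entropy for $X_i=0$. By data processing, the latter cannot increase when $L$ grows.

Let $L'=L\cup Q$, where $Q$ consists of $|Q|$ qubits. Summing over $i$ with the chain rule gives
$$\frac N3\,\mathbb E_{i,a}\big[\mathcal E(L)-\mathcal E(L')\big]\le I(\mathsf X:\bar L)-I(\mathsf X:\overline{L'})=I(\mathsf X:Q\mid\overline{L'})\le2|Q| .$$
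Now take a chain as in Lemma 10(b), in which each $L_k'\setminus L_k$ has $n_k$ qubits. By that lemma and concavity,
$$\sum_k|\bar\Phi(L_k')-\bar\Phi(L_k)|\le\Big(\frac{12}N\sum_kn_k\Big)^{1/2}.\tag{7}$$

**Averaging over the columns.** For $0\le c<h$, let $L_c$ consist of $X$ and all registers currently held in columns $0,\dots,c$. Put
$$\Psi=\frac1h\sum_{c=0}^{h-1}\bar\Phi(L_c).$$
Initially $\Psi\ge1/10$, by (d). The vector $u$ is supported on disjoint inputs, and $z$ on intersecting ones. Applying (c) to the output qubit shows that $\Psi\le1/20$ at the end. By (a), local computation does not change $\Psi$. Messages inside a column do not change it either.

Every remaining edge joins columns $k2^j$ and $(k+1)2^j$ for some $k$ and some $j\le\log_2p$. Each such pair of columns is joined by $m_j$ edges, where $m_0=p+1$ and $m_j=1$ for $j\ge1$. Deliver the messages of a round in substeps, one for each $j$ and each direction. A substep changes only who holds the registers.

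Consider the substep for $j$ in which messages move to lower columns. Each cut $L_c$ grows to a cut $L_c'$ by at most $bm_j$ qubits. These qubits were held in a column at most $c+2^j$, so
$$L_c\subseteq L_c'\subseteq L_{c+2^j}\subseteq L_{c+2^j}'\subseteq\cdots .$$
The cuts thus form $2^j$ chains, each with $h/2^j$ pairs. By (7), $\Psi$ changes by at most
$$\frac{2^j}h\Big(\frac{12\,b\,m_j\,h}{2^jN}\Big)^{1/2}=\Big(\frac{12\,b\,m_j2^j}{hN}\Big)^{1/2}.$$
The same bound holds in the other direction, with the old and new cuts exchanged.

Since $\sum_j\sqrt{m_j2^j}=O(\sqrt p)$ and $h=pq$, one round changes $\Psi$ by $O(\sqrt{b/(qN)})$. The total change is at least $1/20$, so there are $\Omega(\sqrt{Nq/b})$ rounds. ∎
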